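\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{thrmx}{Theorem}
\renewcommand{\thethrmx}{\Alph{thrmx}}
\newtheorem{corx}[thrmx]{Corollary}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{conj}[thrm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{rmk}[thrm]{Remark}
\newtheorem{exmp}[thrm]{Example}

\DeclareMathOperator{\nd}{nd}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Image}{Image}
\DeclareMathOperator{\codim}{codim}
\newcommand{\Eff}{\overline{\mathrm{Eff}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathbf{B}}

\title[Degenerate nef classes along fibrations]{Degenerate nef classes along fibrations\\ and the kernel problem for pseudo-effective cycles}
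\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be a nef class on a complex projective variety $X$ with a flat fibration $\phi:X\to Y$ over a smooth base. We prove a dichotomy. Either the fibers carry a further fibration that accounts for the degeneracy of $L$, or $L$ dominates the pullback of an explicit nef class $M$ on $Y$ and $\nd(L)=\nd(L_{|F})+\nd(M)$. This extends the Schur complement from semipositive matrices to nef classes. It gives a numerical theorem of Castelnuovo--de Franchis type. It also proves the Strong Conjecture of Debarre, Jiang and Voisin, in every dimension and for every morphism, for the top nonzero power of any nef class. Finally, we determine the pseudo-effective classes annihilated by a nef class in the largest dimension where such classes exist, and prove the numerical Strong Conjecture for all of them.
\end{abstract}

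\maketitle
\tableofcontents

\section{Introduction}

Varieties are irreducible and defined over $\C$. Divisor classes are taken in the real N\'eron--Severi space $N^1(X)$.

\subsection{Motivation}
Let $\mathcal L=(L_1,\dots,L_m)$ be nef classes on a projective variety $X$ of dimension $n$. Put $\mathbb L=L_1\cdots L_m$ and $L_I=\sum_{i\in I}L_i$. Following the description of the Alexandrov--Fenchel extremals for polytopes by Shenfeld and van Handel \cite{SvH23}, Hu and Xiao \cite{HX23,HX25} asked for a geometric description of the kernel of multiplication by $\mathbb L$.

The answer depends on the numerical dimensions $\nd(L_I)$. Suppose that $X$ is smooth and $m=n-2$. If $\nd(L_I)\geq |I|+2$ for all nonempty $I$, the collection is called supercritical, and the kernel on $H^{1,1}(X)$ is spanned by prime divisors \cite{HX25,Hu26}. Outside this range one has to understand why some sum $L_I$ has small numerical dimension.

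For a free class the reason is a fibration. A nef class can also degenerate when no fibration is present. An example is an irrational class of small rank on a simple abelian variety with real multiplication. In general the two phenomena occur together, and this raises the question:
\begin{center}
\emph{How does the degeneracy of a nef class interact with a fibration?}
\end{center}

Linear algebra suggests an answer. Let $L$ be a semipositive Hermitian form on a vector space and let $F$ be a subspace. The Schur complement $M$ is a semipositive form on the quotient. Its pullback is at most $L$, and
\[
\operatorname{rank}L=\operatorname{rank}L_{|F}+\operatorname{rank}M .
\]
The analogous statement for nef classes is false (Example \ref{flag}). We show that it can fail only when the fibers are themselves fibered.

\subsection{The conjecture}
The same question appears in the kernel problem for pseudo-effective cycles. Hu and Xiao \cite{HX25} refer to the work of Debarre, Jiang and Voisin as a measure of the depth of the general kernel problem. The conjecture at stake is the following.

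\begin{conj}[Strong Conjecture, {\cite[Conjecture 1.1]{DJV13}}]\label{djv}
Let $\pi:X\to Y$ be a morphism of projective varieties and let $\alpha\in H_{2p}(X,\R)$ be pseudo-effective with $\pi_*\alpha=0$. Then $\alpha$ lies in the closed convex cone spanned by the $p$-dimensional subvarieties $Z$ with $\dim\pi(Z)<p$.
\end{conj}

If $A$ is ample on $Y$, the hypothesis says that $\alpha$ lies in the kernel of $(\pi^*A)^p$. Fulger and Lehmann \cite{FL16} work with numerical classes and formulate a refinement: if $(\pi^*A)^{j}\cdot\alpha=0$, then subvarieties with $\dim\pi(Z)<j$ should suffice.

For a product of free classes both statements follow from Bertini's theorem. For a product of nef classes they do not. If one perturbs the factors to ample classes, the resulting complete intersections are in general not contracted.

\subsection{Previous works}
\begin{enumerate}
\item The supercritical kernel on $H^{1,1}$ was determined by Hu and Xiao \cite{HX25} for free classes and by Hu \cite{Hu26} for nef classes. Hu also treats higher degrees for semiample classes, under analogues of supercriticality. Xiong and Zou \cite{XZ26} characterize the Alexandrov--Fenchel extremals for arbitrary convex bodies.
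\item Conjecture \ref{djv} was proved for curves and divisors on smooth varieties in \cite{DJV13}. Fulger and Lehmann \cite{FL16} obtained further cases, including morphisms of relative dimension one from fourfolds. They also describe the movable classes that a morphism contracts as much as possible. That description is the model for Theorem \ref{kernel}(1), with a semiample class in place of a nef class.
\item A nef class that is numerically trivial on the general fiber descends to the base after a modification. This goes back to Kawamata \cite{Kaw85}; see Lehmann \cite{Leh15} for pseudo-effective classes. Theorem \ref{main} can be seen as an extension to classes that are degenerate, but not trivial, on the fibers.
\item The class $M$ below is a normalized Deligne pairing. The first step in the proof of Proposition \ref{curve} is a degenerate form of Zhang's inequality between the height and the essential minimum \cite{Zha95}. Bounding the degree of a component of a base locus by its multiplicity is a standard device from Diophantine approximation. What we add is that, for a degenerate class, this bound forces the base locus to be equally degenerate.
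\end{enumerate}

\subsection{Main results}
For a nef class $L$ and a subvariety $V$, the \emph{defect} of $V$ is
\[
\delta_L(V)=\dim V-\nd(L_{|V}).
\]
A \emph{fibration} is a dominant rational map with irreducible general fiber. Defects of fibers are computed on any model on which the map is a morphism.

\begin{defn}
A fibration $\phi:X\dashrightarrow Y$ is \emph{$L$-reduced} if it does not factor through a fibration $X\dashrightarrow Y'$ with $\dim Y'>\dim Y$ whose general fiber has the same defect as that of $\phi$.
\end{defn}

Every fibration factors through an $L$-reduced one with the same defect: take $\dim Y'$ maximal. By flattening \cite{RG71} and resolution, every fibration also has a birational model of the following kind.

\medskip
\noindent\textbf{Setting $(*)$.} The map $\phi:X\to Y$ is a flat morphism of projective varieties, $Y$ is smooth, and the general fiber $F$ is irreducible. The class $L$ is nef on $X$ and $H$ is ample. We put $\nu=\nd(L_{|F})$, $d=\delta_L(F)$ and
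\[
M=\frac{\phi_*(L^{\nu+1}\cdot H^d)}{(\nu+1)\,(L^\nu\cdot H^d\cdot F)}\in N^1(Y).
\]

\begin{thrmx}\label{main}
In Setting $(*)$ the class $M$ is nef. If $\phi$ is $L$-reduced, then:
\begin{enumerate}
\item $L-\phi^*M$ is pseudo-effective;
\item $\nd(L)=\nd(L_{|F})+\nd(M)$;
\item $L^{\nd(L)}=c\,L^\nu\cdot\phi^*M^{\nd(M)}$ for some $c>0$, in the cohomology of any resolution of $X$.
\end{enumerate}
\end{thrmx}

No semiampleness, rationality or semipositivity of $L$ is assumed. Read in the contrapositive, the theorem produces fibrations from intersection numbers.

\begin{corx}\label{cdf}
In Setting $(*)$, suppose that $L^{\nd(L)}\cdot\phi^*M\neq0$. Then $F$ has a fibration onto a variety of positive dimension whose general fiber has defect $d$. If $\nu=1$, then on a birational model of $F$ the class $L_{|F}$ is a positive multiple of a fiber of a morphism onto a curve.
\end{corx}

For a collection of nef classes, a single fibration works for all the partial sums.

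\begin{corx}\label{collection}
Let $L_1,\dots,L_m$ be nef classes with sum $N$. Among the fibrations whose general fiber has $N$-defect $\delta_N(X)$, there is a largest one. Let $\phi:X\to Y$ be a flat model of it with smooth base, and let $A$ be ample on $Y$. For every $I$ there is a nef class $M_I$ on $Y$ such that $L_I-\phi^*M_I$ is pseudo-effective and
\[
\nd(L_I)+\nd(A)=\nd(L_I+\phi^*A)+\nd(M_I).
\]
\end{corx}

In the language of matroids, the algebraic part of a nef collection behaves as a modular flat, and $M_I$ is its intersection with $L_I$.

Next we turn to Conjecture \ref{djv}. By Lemma \ref{hallrado}, a nonzero product of $k$ nef classes satisfies $\nd(L_1+\dots+L_k)\geq k$. We treat the case of equality.

\begin{thrmx}\label{tight}
Let $L_1,\dots,L_k$ be nef classes on a projective variety $X$ of dimension $n$, with $\nd(L_1+\dots+L_k)=k$. Let $\pi:X\to Y$ be any morphism to a projective variety, and let $A$ be ample on $Y$. If $(\pi^*A)^j\cdot\mathbb L=0$, then $\mathbb L\cap[X]$ lies in the closed convex cone in $H_{2(n-k)}(X,\R)$ spanned by the subvarieties $Z$ with $\dim\pi(Z)<j$.

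In particular, Conjecture \ref{djv} and its refinement hold for $L^{\nd(L)}\cap[X]$, for every nef class $L$.
\end{thrmx}

The last result shows that these classes account for the whole kernel of a nef class in the top dimension. Call $\alpha\in N_p(X)$ \emph{mobile} if, for every proper closed subset $B\subset X$, it is a limit of classes of effective cycles with no component in $B$.

\begin{thrmx}\label{kernel}
Let $L$ be a nef class on a projective variety $X$, let $p\geq1$, and let $e$ be the largest defect of a subvariety of $X$.
\begin{enumerate}
\item If $\alpha\in N_p(X)$ is nonzero and mobile and $L\cdot\alpha=0$, then $p\leq\delta_L(X)$. If equality holds, then $\alpha$ is a positive multiple of $L^{\nd(L)}$.
\item The cone $\Eff_p(X)\cap\ker L$ is zero for $p>e$. For $p=e$ it is generated by the classes $L^{\nd(L_{|V})}\cdot[V]$ with $\delta_L(V)=e$.
\item The numerical form of Conjecture \ref{djv} and its refinement hold for every class in $\Eff_e(X)\cap\ker L$ and every morphism from $X$.
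\end{enumerate}
\end{thrmx}

\begin{rmk}
We do not settle Conjecture \ref{djv} in general, nor for all products of nef classes. We also do not describe $\Eff_p(X)\cap\ker L$ for $p<e$. The proof of Theorem \ref{main} tests classes on curves, so it does not apply to transcendental classes.
\end{rmk}

Section \ref{pre} collects the tools, including the lemma on base loci. Section \ref{proof} proves Theorem \ref{main}, first over a curve and then over an arbitrary base. Section \ref{appl} derives the other results.

\section{Preliminaries}\label{pre}

We often omit pullbacks from the notation. A fiber $F$ also denotes its class.

\subsection{Positivity}
Let $N_p(X)$ be the space of real $p$-cycles modulo those that pair to zero with all polynomials in Chern classes of vector bundles. Let $\Eff_p(X)$ be the closed cone spanned by subvarieties. If $H$ is ample, then $H^p$ is strictly positive on $\Eff_p(X)\setminus\{0\}$ by \cite{FL17}. Hence subsets of $\Eff_p(X)$ of bounded degree are relatively compact, and a product of nef classes vanishes exactly when its degree does.

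For a nef class $L$ we put $\nd(L)=\max\{k:L^k\neq0\}$. It is unchanged by pullback under surjective morphisms. Expanding a binomial gives, for some $c_V>0$,
\begin{equation}\label{order}
(L+\varepsilon H)^{\dim V}\cdot V=c_V\,\varepsilon^{\delta_L(V)}+O(\varepsilon^{\delta_L(V)+1}).
\end{equation}

We use three known results.
\begin{itemize}
\item \emph{Siu's inequality} \cite[Theorem 2.2.15]{Laz04}. If $P,Q$ are nef on a projective variety of dimension $n$ and $P^n>nP^{n-1}\cdot Q$, then $P-Q$ is big. Real classes follow from rational ones by approximation.
\item \emph{Duality} \cite{BDPP13}. On a smooth projective variety, a divisor class is pseudo-effective if it is nonnegative on every covering family of curves with irreducible general member.
\item \emph{Asymptotic multiplicities} \cite[Proposition 2.8]{ELMNP06}. Let $D$ be a big $\Q$-divisor on a smooth projective variety. If a subvariety $V$ lies in the stable base locus $\B(D+G)$ for some ample $\Q$-divisor $G$, then $\ord_V\|D\|>0$.
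\end{itemize}

\subsection{Products of nef classes}

\begin{lem}[Hall--Rado, {\cite[Theorem B]{HX22}}]\label{hallrado}
Nef classes $L_1,\dots,L_m$ have nonzero product if and only if $\nd(L_I)\geq|I|$ for all $I$.
\end{lem}

The reference treats manifolds. The singular case follows by resolution.

\begin{lem}\label{line}
Let $L_1,\dots,L_s$ be nef classes on a smooth projective variety whose sum has numerical dimension $k$. Then all nonzero monomials of degree $k$ in the $L_i$ are positive multiples of each other in $H^{2k}(X,\R)$.
\end{lem}

\begin{proof}
For $c_1,\dots,c_s>0$, let $N=\sum c_iL_i$ act on $H^*(X,\R)$. Its weight filtration is
\[
W_\ell(N)=\sum_{a,b\geq0,\ a-b=\ell}\ker N^{a+1}\cap\Image N^b.
\]
The $L_i$ together with an ample class generate a nilpotent orbit \cite{CKS86,Cat08}. By the theorem of Cattani and Kaplan \cite{CK82}, the filtration $W(N)$ therefore does not depend on the $c_i$.

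The image of $N^b$ meets $H^{2k}$ trivially for $b>k$, and $N^{k+1}=0$ as a class. So $W_{-k}(N)\cap H^{2k}=\R\cdot N^k$. Thus $(\sum c_iL_i)^k$ stays in one line, and so do its coefficients. Positivity follows by taking degrees.
\end{proof}

For nef classes $P,L$, write $P\preceq L$ if $\nd(L+P)=\nd(L)$.

\begin{lem}\label{absorb}
Let $L,P,Q$ be nef and let $k=\nd(L)$.
\begin{enumerate}
\item $P\preceq L$ if and only if $L^k\cdot P=0$. In particular, $P,Q\preceq L$ implies $P+Q\preceq L$.
\item If $L-P$ is pseudo-effective, then $P\preceq L$.
\item If $P\preceq Q\preceq L$, then $P\preceq L$.
\item Let $f:X\to T$ be surjective, $A$ ample on $T$, and $F$ a component of a general fiber. Then $\delta_{L+f^*A}(X)=\delta_L(F)$. Hence $\delta_L(F)\leq\delta_L(X)$, with equality if and only if $f^*A\preceq L$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $X$ is smooth.

(1) Apply Lemma \ref{hallrado} to $P$ and $k$ copies of $L$.

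(2) We may assume $k<n$. Then $0\leq L^k\cdot P\cdot H^{n-k-1}\leq L^{k+1}\cdot H^{n-k-1}=0$.

(3) Let $l=\nd(Q)$. By Lemmas \ref{hallrado} and \ref{line}, $L^k$ is a multiple of $Q^l\cdot L^{k-l}$. This product is annihilated by $P$.

(4) Let $t=\dim T$ and $\nu=\nd(L_{|F})$. By Stein factorization, $A^t$ is a positive multiple of $F$. Since $L^\nu\cdot A^t\neq0$, we have $\nd(L+A)\geq\nu+t$. If the inequality were strict, Lemma \ref{hallrado} would give
\[
0\neq(L+A)^{\nu+1}\cdot A^t=L^{\nu+1}\cdot A^t,
\]
contradicting the definition of $\nu$.
\end{proof}

\subsection{The reduction of a nef class}

\begin{prop}\label{reduction}
Let $N$ be a nef class on a projective variety $X$. There is a fibration $\phi_N:X\dashrightarrow Y_N$ with general fiber $F$ such that:
\begin{enumerate}
\item $\delta_N(F)=\delta_N(X)$;
\item every fibration with this property factors through $\phi_N$;
\item the subvarieties $V$ with $\dim V<\dim F$ and $\delta_N(V)\geq\delta_N(X)$ lie in a countable union of proper closed subsets of $X$.
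\end{enumerate}
\end{prop}

\begin{proof}
Fix an algebraic closure $\Omega$ of $\C(X)$. Consider diagrams of surjective morphisms of projective varieties
\[
X\longleftarrow X'\stackrel{f}{\longrightarrow}T
\]
with $\C(X)\subset\C(X')\subset\Omega$ and $f^*A\preceq N$ for $A$ ample on $T$. Call them admissible. By Lemma \ref{absorb}(1), two admissible diagrams combine on a common cover into an admissible diagram, with target the image in $T_1\times T_2$.

Choose an admissible diagram with $\dim T$ maximal, and let $K$ be the algebraic closure of $\C(T)$ in $\Omega$. By maximality, $K$ contains the function field of the target of every admissible diagram. In particular $K$ is stable under $\operatorname{Gal}(\Omega/\C(X))$. So the minimal polynomial over $\C(X)$ of any element of $K$ has coefficients in $K_0=K\cap\C(X)$. Hence $K$ is algebraic over $K_0$.

The field $K_0$ is algebraically closed in $\C(X)$, so it defines a fibration $\phi_N$. The components of the general fiber of $f$ are generically finite over general fibers of $\phi_N$. Lemma \ref{absorb}(4) now gives (1) and (2).

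The subvarieties in (3) form countably many irreducible flat families, since intersection numbers are constant in such a family. Suppose that one of them, $\mathcal V\to T$, dominates $X$. After cutting $T$ by general hyperplanes, $\mathcal V\to X$ is dominant and generically finite. After compactifying, the general fiber of $\mathcal V\to T$ has defect at least $\delta_N(X)=\delta_N(\mathcal V)$. By Lemma \ref{absorb}(4), the diagram is admissible. But
\[
\dim T=\dim X-\dim V>\dim Y_N,
\]
which contradicts maximality.
\end{proof}

\begin{cor}\label{reduced}
Let $\phi:X\to Y$ be a morphism that is a fibration, $L$ a nef class, and $A$ ample on $Y$. Then $\phi$ is $L$-reduced if and only if it agrees birationally with $\phi_N$ for $N=L+\phi^*A$.
\end{cor}

\begin{proof}
On fibers of $\phi$ we have $N=L$. By Lemma \ref{absorb}(4), the general fiber has defect $\delta_N(X)$. Now apply parts (1) and (2) of Proposition \ref{reduction}.
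\end{proof}

\subsection{Base loci}
The next lemma is the source of the fibrations in Corollary \ref{cdf}.

\begin{lem}\label{base}
Let $Z$ be a smooth projective variety, $N$ a nef class, and $G$ a semiample $\Q$-divisor such that $N-G$ is pseudo-effective. If $\Gamma$ is an irreducible curve with $(N-G)\cdot\Gamma<0$, then there is a subvariety $V$ with
\[
\Gamma\subset V\subsetneq Z,\qquad\delta_N(V)\geq\delta_N(Z).
\]
\end{lem}

\begin{proof}
Let $m=\dim Z$, let $H$ be ample, and put $\varepsilon_i=2^{-i}$. Choose $\Q$-divisors $N_i$ such that $N_i-(N+\varepsilon_iH)$ and $(N+2\varepsilon_iH)-N_i$ are ample. Then $N_i$ and $N_i-N_{i+1}$ are ample, and $D_i=N_i-G$ is big.

The stable base loci $\B(D_i)$ are proper closed subsets and increase with $i$. They contain $\Gamma$ for large $i$. Among the subvarieties that contain $\Gamma$ and lie in some $\B(D_i)$, choose one of maximal dimension, say $V\subset\B(D_{i_0})$. Then $V$ is an irreducible component of $\B(D_i)$ for all $i\geq i_0$.

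Since $D_{i_0}-D_{i_0+1}$ is ample, we have $c:=\ord_V\|D_{i_0+1}\|>0$. Subtracting an ample divisor does not decrease the asymptotic multiplicity. So $\ord_V\|D_i\|\geq c$ for all $i>i_0$.

Fix $i>i_0$ and put $q=\codim V$. Take $a$ so divisible that $aN_i$ is very ample, $aG$ is free, and the base locus of $|aD_i|$ is $\B(D_i)$. The divisors in $|aD_i|+|aG|$ span a linear subsystem of $|aN_i|$. Its members have multiplicity at least $ac$ along $V$, and $V$ is a component of its base locus.

Intersect $q$ general members one at a time, and at each step discard the components that do not contain $V$. Each intersection is proper, because a subvariety strictly containing $V$ is not in the base locus. The degree with respect to $aN_i$ does not increase. The final cycle is $b[V]$ with $b\geq(ac)^q$, by \cite[Corollary 12.4]{Ful98}. Therefore
\[
(ac)^q\,(aN_i)^{m-q}\cdot V\leq(aN_i)^m,
\]
and so
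\[
c^q\,(N+\varepsilon_iH)^{\dim V}\cdot V\leq(N+2\varepsilon_iH)^m.
\]
Neither $c$ nor $V$ depends on $i$. Let $i\to\infty$ and use (\ref{order}).
\end{proof}

\section{Proof of the main result}\label{proof}

\subsection{Families over a curve}

\begin{prop}\label{curve}
Let $f:Z\to C$ be a morphism from a smooth projective variety onto a smooth curve, with irreducible general fiber $F$. Let $L$ be nef, and put $\nu=\nd(L_{|F})$ and $d=\delta_L(F)$. Let $H$ be nef with $L^\nu\cdot H^d\cdot F>0$, and put
\[
\mu=\frac{L^{\nu+1}\cdot H^d}{(\nu+1)\,(L^\nu\cdot H^d\cdot F)}.
\]
Let $\Gamma$ be a section of $f$ with $L\cdot\Gamma<\mu$. Then a general point of $\Gamma$ lies on a proper subvariety of its fiber of defect at least $d$.
\end{prop}

\begin{proof}
Choose a rational number $t$ with $L\cdot\Gamma<t<\mu$. Let $m=\dim Z=\nu+d+1$. By Lemma \ref{absorb}(4), $\nd(L)\leq\nd(L+F)=\nu+1$. Using $m\binom{m-1}{d}=(\nu+1)\binom md$, we obtain
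\begin{multline*}
(L+\varepsilon H)^m-mt\,(L+\varepsilon H)^{m-1}\cdot F\\
=\binom md\varepsilon^d\Big(L^{\nu+1}\cdot H^d-(\nu+1)\,t\,L^\nu\cdot H^d\cdot F\Big)+O(\varepsilon^{d+1}).
\end{multline*}
This is positive for small $\varepsilon>0$. By Siu's inequality $L+\varepsilon H-tF$ is big, so $L-tF$ is pseudo-effective. It is negative on $\Gamma$.

Apply Lemma \ref{base} with $N=L+F$ and $G=(t+1)F$. We get $\Gamma\subset V\subsetneq Z$ with $\delta_N(V)\geq\delta_N(Z)=d$. The variety $V$ dominates $C$. By Lemma \ref{absorb}(4), every component of a general fiber of $V\to C$ has $L$-defect at least $d$. These components are proper subvarieties of the fiber of $f$, and one of them meets $\Gamma$.
\end{proof}

\subsection{From curves to an arbitrary base}
We work in Setting $(*)$. Let $g:C\to Y$ be a nonconstant morphism from a smooth projective curve, and put $X_C=X\times_YC$. Since $\phi$ is flat and $Y$ is smooth, the Gysin pullback of $[X]$ along $g$ is $[X_C]$. Gysin pullback commutes with Chern classes and proper pushforward \cite[Chapters 6 and 8]{Ful98}. Hence
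\begin{equation}\label{degree}
\deg g^*M=\frac{L^{\nu+1}\cdot H^d\cdot[X_C]}{(\nu+1)\,(L^\nu\cdot H^d\cdot F)}\geq0.
\end{equation}
So $M$ is nef.

\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $\widetilde X\to X$ be a resolution. Choose a dense open set $Y^\circ\subset Y$ over which $\widetilde X$ is smooth with connected fibers, the fibers of $X$ are integral, and $\widetilde X\to X$ is birational on fibers.

Apply Corollary \ref{reduced} and Proposition \ref{reduction}(3) to $\widetilde X$. We get a countable union $\Sigma$ of proper closed subsets of $\widetilde X$ that contains every proper subvariety of defect at least $d$ of a fiber over $Y^\circ$. Add to $\Sigma$ the preimage of $Y\setminus Y^\circ$.

By duality, it is enough to show that $(L-\phi^*M)\cdot\Gamma\geq0$ for every irreducible curve $\Gamma\not\subset\Sigma$. Such a curve meets $\Sigma$ in a countable set. The inequality is clear if $\Gamma$ lies in a fiber.

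Otherwise, let $C$ be the normalization of $\Gamma$ and let $g:C\to Y$ be the induced map. The scheme $X_C$ is flat over $C$ with integral general fiber, so it is a variety. Let $Z$ be a resolution of the component of $\widetilde X\times_YC$ that dominates $C$, chosen to be an isomorphism over $g^{-1}(Y^\circ)$. Then $Z\to X_C$ is birational, and $\Gamma$ lifts to a section $\Gamma'$ of $Z\to C$ with $L\cdot\Gamma'=L\cdot\Gamma$.

By (\ref{degree}), the number $\mu$ of Proposition \ref{curve} for $Z\to C$ equals $\deg g^*M=\phi^*M\cdot\Gamma$. If $L\cdot\Gamma<\phi^*M\cdot\Gamma$, that proposition puts a general point of $\Gamma$ in $\Sigma$. This is a contradiction.
\end{proof}

\subsection{The addition formula}

\begin{proof}[Proof of Theorem \ref{main}(2) and (3)]
Put $k=\nd(L)$, $r=\nd(M)$ and $y=\dim Y$, and let $A$ be ample on $Y$. By part (1) and Lemma \ref{absorb}(2), $\nd(L+M)=k$. We have
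\[
L^\nu\cdot M^r\cdot A^{y-r}\cdot H^d=(M^r\cdot A^{y-r})\,(L^\nu\cdot H^d\cdot F)>0.
\]
So $L^\nu\cdot M^r\neq0$, and $k\geq\nu+r$.

By Lemma \ref{absorb}(4), $\nd(L+A)=\nu+y$. This proves (2) when $r=y$. Suppose that $r<y$. By the definition of $M$ and the projection formula, the number
\[
L^{\nu+1}\cdot M^r\cdot A^{y-r-1}\cdot H^d
\]
is a multiple of $M^{r+1}\cdot A^{y-r-1}=0$. Hence
\begin{equation}\label{vanish}
L^{\nu+1}\cdot M^r\cdot A^{y-r-1}=0.
\end{equation}
Assume that $k\geq\nu+r+1$. We check the condition of Lemma \ref{hallrado} for the factors of (\ref{vanish}).
\begin{itemize}
\item A subset of copies of $M$ has size at most $r=\nd(M)$.
\item A subset containing $A$ but not $L$ has size at most $y-1<\nd(A)$.
\item A subset containing $L$ but not $A$ has size at most $\nu+r+1\leq\nd(L)$.
\item A subset containing both has size at most $\nu+y=\nd(L+A)$.
\end{itemize}
So the product (\ref{vanish}) is nonzero, a contradiction. This proves (2).

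Now $L^k$ and $L^\nu\cdot M^r$ are nonzero monomials of degree $\nd(L+M)$. Lemma \ref{line} gives (3).
\end{proof}

When the fibers contain no degenerate subvarieties at all, the same argument splits $L$ exactly.

\begin{cor}\label{split}
In Setting $(*)$, suppose that $\phi$ is smooth and that no fiber contains a proper subvariety of defect at least $d$. Then $L_0=L-\phi^*M$ is nef and $L_0^{\nu+1}=0$.
\end{cor}

\begin{proof}
The fibration is $L$-reduced, and we may take $\Sigma=\emptyset$ in the proof of Theorem \ref{main}(1). So $L_0$ is nef. It agrees with $L$ on fibers, and $\phi_*(L_0^{\nu+1}\cdot H^d)=0$ by the definition of $M$. Theorem \ref{main}(2), applied to $L_0$, gives $\nd(L_0)=\nu$.
\end{proof}

\begin{exmp}
Let $X$ be an abelian variety, $F$ a simple abelian subvariety, $Y=X/F$, and $L$ a nef class that is not ample on $F$. A subvariety of $F$ of defect at least $d$ is tangent to the kernel of the Hermitian form of $L_{|F}$. It is thus invariant under a connected subgroup of positive dimension, and equals $F$. So Corollary \ref{split} applies, and $M$ is the Schur complement.
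\end{exmp}

\begin{exmp}\label{flag}
Reducedness is needed. Let $X$ be the product of a curve with the variety of point--line flags in $\PP^2$. Let $\phi$ be the projection to $\PP^2$, and let $L$ be the hyperplane class of the dual plane. Then $\nd(L)=2$, $\nu=d=1$, and $M$ is ample. So $\nu+\nd(M)=3$. The fibration detected by Corollary \ref{cdf} is the projection to the flag variety.
\end{exmp}

\section{Applications}\label{appl}

\subsection{Fibrations from intersection numbers}

\begin{proof}[Proof of Corollary \ref{cdf}]
By Lemma \ref{absorb}(1) and (2), the class $L-\phi^*M$ is not pseudo-effective. So $\phi$ is not $L$-reduced, and restricting a finer fibration to $F$ gives the first assertion.

Resolve that fibration to a morphism $f:F'\to T$ with $F'$ and $T$ smooth, and let $A$ be ample on $T$. By Lemma \ref{absorb}(4), $f^*A\preceq L_{|F'}$. If $\nu=1$, then $T$ is a curve, and Lemma \ref{line} shows that $L_{|F'}$ is a positive multiple of $f^*A$.
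\end{proof}

\begin{proof}[Proof of Corollary \ref{collection}]
The largest fibration is $\phi_N$ from Proposition \ref{reduction}. We claim that it is $L_I$-reduced.

Suppose that it factors through a fibration $\psi$ whose general fiber has the same $L_I$-defect. Let $A'$ be ample on the base of $\psi$. On a model where both maps are morphisms, Lemma \ref{absorb} gives
\[
\psi^*A'\preceq L_I+\phi^*A\preceq N.
\]
So $\psi^*A'\preceq N$, and $\psi$ factors through $\phi_N$. This proves the claim.

Let $M_I$ be the class given by Theorem \ref{main} for $L_I$. The stated formula follows from Theorem \ref{main}(2) and the equality $\nd(L_I+\phi^*A)=\dim Y+\nd({L_I}_{|F})$.
\end{proof}

\subsection{The Strong Conjecture for top powers}

\begin{proof}[Proof of Theorem \ref{tight}]
We may assume that $\mathbb L\neq0$. Put $L=L_1+\dots+L_k$. By Lemma \ref{line} on a resolution, we may replace $\mathbb L$ by $L^k$.

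If $\dim\pi(X)<j$, every subvariety has image of dimension less than $j$, and we are done. Otherwise, Lemma \ref{hallrado} applied to $L^k\cdot A^j=0$ gives
\[
\nd(L+\pi^*A)<k+j.
\]
By Lemma \ref{absorb}(4), the components of the general fiber of $\pi$ have defect
\[
d=n-\nd(L+\pi^*A)>n-k-j.
\]

Factor $\pi$ through an $L$-reduced fibration whose general fiber has defect $d$. After birational modifications we get a birational morphism $X'\to X$ and morphisms
\[
X'\stackrel{\phi}{\longrightarrow}Y'\longrightarrow Y
\]
compatible with $\pi$, with $\phi$ as in Setting $(*)$. Let $\widetilde X\to X'$ be a resolution. By Theorem \ref{main},
\[
L^k=c\,L^\nu\cdot\phi^*M^{k-\nu}\quad\text{in }H^{2k}(\widetilde X,\R),
\]
with $c>0$ and $M$ nef.

Approximate $M$ by ample $\Q$-divisors on $Y'$, and $L$ by ample $\Q$-divisors on $\widetilde X$. Intersect general members of large multiples. This writes the right side as a limit of effective cycles, each lying over a complete intersection in $Y'$ of dimension
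\[
\dim Y'-(k-\nu)=(n-\nu-d)-(k-\nu)=n-k-d<j.
\]
Pushing forward to $X$ completes the proof.
\end{proof}

\subsection{The kernel on the pseudo-effective cone}
We first extend Siu's inequality to mobile classes.

\begin{lem}\label{siumobile}
Let $\alpha\in N_p(X)$ be mobile, $H$ very ample, and $r=n-p+1$. If $P,Q$ are nef and $(P^r-rP^{r-1}\cdot Q)\cdot H^{p-1}>0$, then $(P-Q)\cdot H^{p-1}\cdot\alpha\geq0$.
\end{lem}

\begin{proof}
Let $T=|H|^{p-1}$ and $t=\dim T$, and let $h$ be an ample class on $T$ with $h^t=1$. Let $J\subset X\times T$ be the incidence variety. It is a fiber product of projective bundles over $X$ and has dimension $r+t$. For a subvariety $Z\subset X$ with preimage $J_Z$, the class $h^t\cdot[J_Z]$ pushes forward to $H^{p-1}\cdot[Z]$. So on $J$, as $s\to\infty$,
\begin{multline*}
(P+sh)^{r+t}-(r+t)(P+sh)^{r+t-1}\cdot Q\\
=\binom{r+t}{t}s^t\,(P^r-rP^{r-1}\cdot Q)\cdot H^{p-1}+O(s^{t-1}).
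\end{multline*}
Hence $P+sh-Q$ is big for large $s$. Represent it by an effective real Cartier divisor $E$.

The points of $X$ whose fiber in $J$ lies in the support of $E$ form a proper closed subset $B$. If $Z\not\subset B$ has dimension $p$, then
\[
(P-Q)\cdot H^{p-1}\cdot[Z]=E\cdot h^t\cdot[J_Z]\geq0.
\]
Since $\alpha$ is mobile, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kernel}]
(1) Put $k=\nd(L)$ and $r=n-p+1$. If $p>\delta_L(X)$, then $r\leq k$. Lemma \ref{siumobile} with $P=sL$, $Q=H$ and $s$ large gives $H^p\cdot\alpha\leq0$, so $\alpha=0$.

Suppose that $p=\delta_L(X)$, so $r=k+1$. Let $H$ be very ample and let $D\in N^1(X)$ satisfy $D\cdot H^{p-1}\cdot L^k>0$. Write $D=D_1-D_2$ with $D_1,D_2$ ample, and take $P=sL+D_1$ and $Q=D_2$. Then
\[
(P^r-rP^{r-1}\cdot Q)\cdot H^{p-1}=r\,s^k\,D\cdot H^{p-1}\cdot L^k+O(s^{k-1}),
\]
which is positive for large $s$. Since $L\cdot\alpha=0$, Lemma \ref{siumobile} gives $D\cdot H^{p-1}\cdot\alpha\geq0$. Hence the linear forms $H^{p-1}\cdot\alpha$ and $H^{p-1}\cdot L^k$ on $N^1(X)$ are proportional.

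It follows that the function $H\mapsto(H^p\cdot\alpha)/(H^p\cdot L^k)$ has zero differential at every rational ample class. So it is a constant $c>0$. Thus $\alpha$ and $cL^k$ agree on all polynomials in divisor classes.

Now let $\Phi$ be a polynomial of degree $p$ in Chern classes of vector bundles. Let $\rho:X'\to X$ be the fiber product of their flag bundles. The class $\rho^*\alpha$ is mobile and is annihilated by $\rho^*L$. Its dimension is $\delta_{\rho^*L}(X')$. By the previous paragraph, $\rho^*\alpha$ and $c'\rho^*L^k$ agree on all polynomials in divisor classes on $X'$, for some $c'$.

Choose such a polynomial $\zeta$ with degree one on the fibers of $\rho$. Testing against $\zeta\cdot\rho^*H^p$ gives $c'=c$. Testing against $\zeta\cdot\rho^*\Phi$ gives $\Phi\cdot\alpha=c\,\Phi\cdot L^k$. So $\alpha=cL^k$ in $N_p(X)$.

(2) For pseudo-effective $\alpha$, the condition $L\cdot\alpha=0$ is equivalent to $L\cdot H^{p-1}\cdot\alpha=0$. So $\Eff_p(X)\cap\ker L$ is a face of $\Eff_p(X)$, and it is generated by extremal rays of $\Eff_p(X)$. Let $\alpha$ span one of them.

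For a closed subset $V\subset X$, let $\mathcal C(V)\subset N_p(X)$ be the closed cone spanned by the subvarieties of $V$. By compactness, $\mathcal C(V\cup V')=\mathcal C(V)+\mathcal C(V')$. Choose $V$ minimal with $\alpha\in\mathcal C(V)$. Since $\alpha$ is extremal, $V$ is irreducible.

Take effective cycles $Z_i$ on $V$ whose classes in $X$ tend to $\alpha$. After passing to a subsequence, they converge to a class $\alpha'\in N_p(V)$. Let $B\subsetneq V$ be closed, and let $Z_i^B$ be the part of $Z_i$ supported in $B$. Any limit point of $[Z_i^B]$ in $N_p(X)$ lies in $\mathcal C(B)$ and is proportional to $\alpha$. By the minimality of $V$ it is zero. So the degree of $Z_i^B$ tends to zero, and $\alpha'$ is mobile on $V$.

The pseudo-effective class $L\cdot\alpha'$ has degree zero, so it vanishes. By (1), $p\leq\delta_L(V)\leq e$. If $p=e$, then $\alpha$ is a multiple of $L^{\nd(L_{|V})}\cdot[V]$. Conversely, each class of this form is pseudo-effective and is annihilated by $L$.

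(3) The classes in $\Eff_e(X)\cap\ker L$ that are annihilated by $(\pi^*A)^j$ again form a face of $\Eff_e(X)$. By the proof of (2), each of its extremal rays is spanned by a class $L^{\nd(L_{|V})}\cdot[V]$. Apply Theorem \ref{tight} to $L_{|V}$ and $\pi_{|V}$.
\end{proof}

\end{document}
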